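\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Pu}{{\cal P}_{\lambda,\Lambda}}

\title{The sharp uniqueness threshold for entire solutions of fully nonlinear elliptic equations with a superlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $F(x,D^2u)+H(x,Du)-|u|^{s-1}u=f$ in $\R^n$, with no condition at infinity on $u$, where $F$ is uniformly elliptic and $H$ is of convex type and grows like $|Du|^m$. For all $1<m<s$ a solution exists for every continuous $f$. It is unique if $f\ge-g(|x|)$ with $g$ nondecreasing and $\int^\infty g^{-(m-1)/\max\{m,2\}}=\infty$. For the model equation this condition is also necessary, with a single exception: for the Laplacian and $m=2$ uniqueness holds for every $f$.
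\end{abstract}

\section{Introduction}

This paper deals with \emph{entire} solutions, that is, solutions in all of $\R^n$, of
\begin{equation}\label{eq}
F(x,D^2u)+H(x,Du)-|u|^{s-1}u=f(x),
\end{equation}
where $F$ is uniformly elliptic and $H$ grows like $|Du|^m$ with $m>1$. Nothing is required of $u$ at infinity, and we ask what has to be required of $f$.

For $\Delta u-|u|^{s-1}u=f$ with $s>1$, Brezis \cite{Br} proved existence and uniqueness for every $f\in L^1_{\rm loc}(\R^n)$. Fully nonlinear versions are due to Esteban, Felmer and Quaas \cite{EFQ} and, with a Lipschitz gradient term, to Galise and Vitolo \cite{GV}. For the Laplacian with a power of the gradient, Alarc\'on, Garc\'{\i}a-Meli\'an and Quaas \cite{AGQ} obtained existence without growth conditions, and uniqueness in some cases.\footnote{We know \cite{AGQ} only from its abstract and from the account in \cite{GKLV}.}

The closest work to ours is that of Galise, Koike, Ley and Vitolo \cite{GKLV}. For $m\le2$ and $s>m$ they solve \eqref{eq} for every $f\in L^n_{\rm loc}(\R^n)$. Under a convexity type assumption on $H$, they prove uniqueness when $f$ is continuous and $f^-=O(|x|^\rho)$, where
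\begin{equation}\label{old}
\rho<\frac{m(s-1)}{(m-1)s}\quad\text{if }1<m\le\frac{2s}{s+1},\qquad
\rho<\frac{2(s-m)}{(m-1)s}\quad\text{if }\frac{2s}{s+1}<m\le2 .
\end{equation}
Both bounds are smaller than $m'=m/(m-1)$. Every $\rho<m'$ is allowed if, in addition, the $L^n$ norms of $f^-$ on unit balls are bounded \cite[Remark 5.1]{GKLV}. The exponent $m'$ also appears for linear absorption in the comparison theorem of Koike and Ley \cite{KL}, which restricts the growth of the solutions as well. For parabolic equations with $m>2$, and with data and solutions bounded on one side, see \cite{BQR}.

These results do not decide whether a growth condition on $f$ is needed at all. We show that it is, and we find the optimal one. The prototype is
\begin{equation}\label{model}
\Pu^\pm(D^2u)+c_1|Du|+c_m|Du|^m-|u|^{s-1}u=f(x),\qquad c_1\in\R,\ c_m\ne0,
\end{equation}
where $\Pu^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$.

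Our structural assumptions are those of \cite{GKLV}, except that homogeneity of $F$ is relaxed to an inequality. The operator $F$ is continuous and
\begin{equation}\label{F1}
F(x,0)=0,\qquad \Pu^-(X-Y)\le F(x,X)-F(x,Y)\le\Pu^+(X-Y).
\end{equation}
For each $R>0$ there is a modulus of continuity $\omega_R$ such that
\begin{equation}\label{F2}
F(x,X)-F(y,Y)\le\omega_R(|x-y|+\e^{-1}|x-y|^2)
\end{equation}
for all $|x|,|y|<R$, $\e>0$ and symmetric matrices $X,Y$ with
\begin{equation}\label{mat}
-\frac3\e\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac3\e\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
Moreover
\begin{equation}\label{F3}
F(x,\sigma X)\le\sigma F(x,X)\qquad\text{for }\sigma\in(0,1),
\end{equation}
which holds when $F(x,\cdot)$ is positively homogeneous or convex. The Hamiltonian satisfies $H(x,0)=0$ and
\begin{equation}\label{H1}
|H(x,p+q)-H(y,p)|\le\omega(|x-y|)(|p|^m+1)+\big(\gamma_1+\gamma_m(|p|^{m-1}+|q|^{m-1})\big)|q|,
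\end{equation}
\begin{equation}\label{H2}
H(x,p)-\sigma H(x,\sigma^{-1}p)\le(1-\sigma)(A-\underline c|p|^m)\qquad\text{for }\sigma\in(\sigma_0,1),
\end{equation}
for a modulus $\omega$ and constants $\gamma_1,\gamma_m,\underline c,A>0$, $\sigma_0\in(0,1)$. Equation \eqref{model} with $c_m>0$ has all these properties.

Existence holds with no upper bound on $m$. The new case is $m>2$.

\begin{teo}\label{ex}
Let $1<m<s$ and assume \eqref{F1}--\eqref{H2}. For every $f\in C(\R^n)$, equation \eqref{eq} has an entire viscosity solution.
\end{teo}

To state the main result we set
$$
\kappa=\max\{m,2\},\qquad\alpha=\frac{m-1}{\kappa},\qquad\Gamma_f(x)=1+\sup_{B_1(x)}f^-.
$$

\begin{teo}\label{un}
Let $1<m<s$ and assume \eqref{F1}--\eqref{H2}. Let $f\in C(\R^n)$ satisfy
\begin{equation}\label{C}
\int_{\cal C}\Gamma_f^{-\alpha}\,d\ell=\infty\quad\text{for every unbounded locally rectifiable curve }{\cal C}.
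\end{equation}
If $u$ is a viscosity subsolution and $v$ a viscosity supersolution of \eqref{eq} in $\R^n$, then $u\le v$. In particular, \eqref{eq} has exactly one entire solution.

Condition \eqref{C} holds if $f^-(x)\le g(|x|)$ for a nondecreasing $g:[0,\infty)\to[1,\infty)$ with
\begin{equation}\label{div}
\int_0^\infty g(r)^{-\alpha}\,dr=\infty .
\end{equation}
\end{teo}

Thus \eqref{old} is replaced by
$$
\rho\le\frac2{m-1}\quad\text{if }1<m\le2,\qquad\qquad\rho\le\frac m{m-1}\quad\text{if }m\ge2,
$$
independently of $s$. For $m<2$ this goes beyond $m'$. The concave case, in which $f^+$ takes the place of $f^-$, follows by changing $u$ into $-u$.

Condition \eqref{div} cannot be weakened, even for two-sided bounds on $f$ and bounded classical solutions.

\begin{teo}\label{non}
Let $m,s>1$, $c_1\in\R$ and $c_m>0$. Let $F=F(X)$ satisfy \eqref{F1} and be positively homogeneous of degree one. If $m=2$, suppose that $F(e\otimes e)+F(-e\otimes e)\neq0$ for some unit vector $e$. Let $g:[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_0^\infty g^{-\alpha}<\infty$. Then there is a locally Lipschitz $f$ with $|f(x)|\le g(|x|)$ such that
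$$F(D^2u)+c_1|Du|+c_m|Du|^m-|u|^{s-1}u=f$$
has a continuum of bounded solutions in $C^2(\R^n)$.
\end{teo}

This covers the Laplacian for every $m\ne2$, and the Pucci operators with $\lambda<\Lambda$ for every $m>1$. In the remaining case of \eqref{model}, uniqueness is unconditional, as in the theorem of Brezis.

\begin{teo}\label{quad}
Let $s>2$, $\lambda>0$, $c_1\in\R$, $c_2\ne0$ and $f\in L^1_{\rm loc}(\R^n)$. If $u,v\in H^1_{\rm loc}(\R^n)\cap L^\infty_{\rm loc}(\R^n)$ are a weak subsolution and a weak supersolution of
\begin{equation}\label{eqquad}
\lambda\Delta u+c_1|Du|+c_2|Du|^2-|u|^{s-1}u=f,
\end{equation}
then $u\le v$ a.e. For every $f\in C(\R^n)$, \eqref{eqquad} has exactly one entire viscosity solution.
\end{teo}

Together these results give a complete answer for the prototype.

\begin{cor}\label{class}
Let $m,s>1$ and let $g:[0,\infty)\to[1,\infty)$ be nondecreasing. Equation \eqref{model} has exactly one entire viscosity solution for every continuous $f$ with $|f(x)|\le g(|x|)$ if and only if $s>m$ and one of the following holds:
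$$\text{\rm(i)}\ \ \int_0^\infty g^{-\alpha}=\infty;\qquad\qquad\text{\rm(ii)}\ \ m=2\ \text{ and }\ \lambda=\Lambda.$$
\end{cor}

We do not classify all pairs $(F,H)$ for which uniqueness is unconditional. For example, $F(X)={\rm Tr}(SX)$ with a non-scalar matrix $S$ and $H=|p|^2$ is covered by Theorem \ref{un}, but by neither Theorem \ref{non} nor Theorem \ref{quad}.

The proof of Theorem \ref{un} starts from the linearization used in \cite{DL,KL,BKLT,GKLV}, where $u$ is compared with $\sigma v$. We replace $\sigma v$ by a concave function of $v$. Nonlinear changes of unknown are classical for quadratic gradient terms, see \cite{BM}. Here the change is adapted to the local sizes of $u-v$ and $f^-$, and uniform ellipticity turns its concavity into a quadratic gain in the gradient, which gives the exponent $2/(m-1)$. The outcome is a local growth lemma for $u-v$, which we iterate along a polygonal line. In Theorem \ref{non}, fast asymmetric oscillations of one solution produce a net outward drift in the linearized equation. For \eqref{eqquad} the quadratic term contributes a gradient drift, and we use weighted energy estimates with large exponents, in the spirit of the volume growth criteria of \cite{Gr,PRS}.

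\subsection{Examples of data satisfying \eqref{C}}

Condition \eqref{C} says that the metric $\Gamma_f^{-2\alpha}|dx|^2$ is complete. Its radial form \eqref{div} resembles T\"acklind's condition for the heat equation. It admits $g(r)=(r\log r)^{1/\alpha}$ for large $r$, and excludes $g(r)=(r\log^{1+\e}r)^{1/\alpha}$ for every $\e>0$.

No global growth bound is implied by \eqref{C}. Suppose that $f\ge-K$ on the annuli $\{R_k\le|x|\le R_k+3\}$, for one constant $K\geq0$ and some sequence $R_k\to\infty$. An unbounded curve crosses infinitely many disjoint annuli $\{R_k+1<|x|<R_k+2\}$, on which $\Gamma_f\le1+K$. So \eqref{C} holds, whatever $f$ does elsewhere.

\section{Preliminaries}

We denote by $B_r(x)$ the open ball with center $x$ and radius $r$, and put $B_r=B_r(0)$ and $t^\pm=\max\{\pm t,0\}$. The operators $\Pu^+(X)$ and $\Pu^-(X)$ are the supremum and the infimum of ${\rm Tr}(SX)$ over $\lambda I\le S\le\Lambda I$.

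Viscosity solutions and the semijets $J^{2,\pm}$, $\overline J^{2,\pm}$ are as in \cite{CIL}. Subsolutions are upper semicontinuous and satisfy \eqref{eq} with $\ge$. Supersolutions are lower semicontinuous and satisfy it with $\le$. Both are real valued.

The letters $c,C$ denote positive constants that may change from line to line. Unless otherwise stated, they depend only on $n,m,s$ and the constants in \eqref{F1}--\eqref{H2}. We write $G(t)=|t|^{s-1}t$ and use the elementary inequality
\begin{equation}\label{G}
G(a)-G(b)\ge c\,(a-b)(|a|+|b|)^{s-1}\qquad\text{for }a\ge b.
\end{equation}
We also use Young's inequality in the form
\begin{equation}\label{young}
\xi r^k-\eta r^l\le C_{k,l}\,(\xi^l\eta^{-k})^{1/(l-k)}\qquad(0<k<l,\ \ \xi,r\ge0,\ \ \eta>0).
\end{equation}
When $s>m$ we set
\begin{equation}\label{delta}
\delta=\frac{s-m}{2m},\qquad\text{so that}\qquad s=m(1+2\delta).
\end{equation}

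\begin{lem}\label{coer}
Under \eqref{H1} and \eqref{H2}, $\ c|p|^m-C\le H(x,p)$ and $|H(x,p)|\le\gamma_1|p|+\gamma_m|p|^m$.
\end{lem}

\begin{proof}
The second bound follows from \eqref{H1} and $H(x,0)=0$. Fix $\sigma\in(\sigma_0,1)$. Writing \eqref{H2} at $\sigma p$ and dividing by $\sigma|p|$ gives
$$\frac{H(x,p)}{|p|}\ge\frac{H(x,\sigma p)}{|\sigma p|}+c|p|^{m-1}-\frac C{|p|}.$$
For $|p|>1$ we iterate this until $|\sigma^jp|\le1$. The negative terms form a bounded geometric sum, and the last quotient is at least $-\gamma_1-\gamma_m$. Hence $H(x,p)\ge c|p|^m-C|p|$ for $|p|>1$, and the first bound follows.
\end{proof}

\section{Uniform Estimates}

In this section $1<m<s$, $f$ is continuous and \eqref{F1}--\eqref{H2} hold. The first estimate uses the Osserman barrier of \cite[Lemma 3.1]{GKLV}.

\begin{lem}\label{KO}
Let $\Gamma\ge1$. If $u$ is a subsolution of \eqref{eq} and $f\ge-\Gamma$ in $B_{1/2}(x_0)$, then $u\le C\Gamma^{1/s}$ in $\overline B_{1/4}(x_0)$. If $v$ is a supersolution and $f\le\Gamma$ in $B_{1/2}(x_0)$, then $v\ge-C\Gamma^{1/s}$ in $\overline B_{1/4}(x_0)$.
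\end{lem}

\begin{proof}
Let $\mu=\max\{\frac2{s-1},\frac m{s-m}\}$, $d(x)=\frac19-|x-x_0|^2$ and $\phi=Kd^{-\mu}$ in $B_{1/3}(x_0)$. Since $\mu+2\le\mu s$ and $(\mu+1)m\le\mu s$,
$$\Pu^+(D^2\phi)+\gamma_1|D\phi|+\gamma_m|D\phi|^m\le C(K+K^m)d^{-\mu s}\le\phi^s$$
for a large fixed $K$. The function $u-\phi$ attains its maximum in $B_{1/3}(x_0)$. At a maximum point $G(u)\le\phi^s+\Gamma$, so $u-\phi\le\Gamma^{1/s}$ there, and hence in the whole ball. For $v$ one uses $-\phi$.
\end{proof}

The second estimate is the superquadratic H\"older bound of Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP}. We include its short proof.

\begin{lem}\label{hold}
Let $m>2$ and $\beta=\frac{m-2}{m-1}$. If $v$ is a supersolution of \eqref{eq} in $B_2(x_0)$, and $|v|,|f|\le K$ there, then $|v(x)-v(y)|\le L|x-y|^\beta$ in $B_{1/2}(x_0)$, with $L$ depending only on $K$ and the structure.
\end{lem}

\begin{proof}
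By Lemma \ref{coer}, $\Pu^-(D^2v)+c|Dv|^m\le K'$ in the viscosity sense, with $K'=C+K+K^s$. Fix $y\in B_{1/2}(x_0)$ and $L\ge2K$. Suppose that the minimum of $v(x)+L|x-y|^\beta$ over $\overline B_1(y)$ is less than $v(y)$. It is then attained at a point with $0<r=|x-y|<1$. Since $(\beta-1)m=\beta-2$, testing at this point gives
$$(c\beta^mL^m-n\Lambda L)\,r^{\beta-2}\le K',$$
which is false for large $L$. Hence $v(y)-v(x)\le L|x-y|^\beta$, and we may exchange $x$ and $y$.
\end{proof}

\section{Existence}

We use here the comparison statement of Theorem \ref{un}, whose proof in Section \ref{sun} does not depend on this section.

\begin{proof}[Proof of Theorem \ref{ex}]
For $m\le2$, \cite[Theorem 1.1]{GKLV} provides an entire $L^n$-viscosity solution for every $f\in L^n_{\rm loc}$, under \eqref{F1} and the case $x=y$ of \eqref{H1}. As the data are continuous, it is a viscosity solution.

Let $m>2$ and $f_k=\max\{-k,\min\{f,k\}\}$. The constants $-k^{1/s}$ and $k^{1/s}$ are a subsolution and a supersolution of \eqref{eq} with datum $f_k$, and $f_k$ satisfies \eqref{C}. Comparison and Perron's method \cite[Section 4]{CIL} yield a continuous entire solution $u_k$. Since $|f_k|\le|f|$, Lemmas \ref{KO} and \ref{hold} show that $(u_k)$ is locally bounded and locally equicontinuous. A subsequence converges locally uniformly, and by stability its limit solves \eqref{eq}.
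\end{proof}

\section{Uniqueness}\label{sun}

Until the end of the proof of Theorem \ref{un}, we assume $1<m<s$, \eqref{F1}--\eqref{H2} and $f\in C(\R^n)$. The functions $u$ and $v$ are a subsolution and a supersolution of \eqref{eq} in $\R^n$.

The first lemma is a nonlinear version of \cite[Lemma 5.2]{GKLV}. It is proved in the Appendix.

\begin{lem}\label{lin}
Let $\Phi\in C^2(\R)$ and $\Phi'=1-\tau$, where $0<\tau\le(1-\sigma_0)/2$ and $\tau'\ge0$. Suppose that $\phi\in C^2$ and that $u-\Phi(v)-\phi$ has a local maximum at $\hat x$. Put $a=u(\hat x)$, $b=v(\hat x)$ and $q=|D\phi(\hat x)|$. Then
\begin{equation}\label{lineq}
G(a)-G(b)\le\Pu^+(D^2\phi(\hat x))+\gamma_1q+\gamma_mq^m+\tau(b)\big(A-f(\hat x)-G(b)\big)+S,
\end{equation}
where
$$S=\sup_{r\ge0}\big\{\gamma_mq\,r^{m-1}-\underline c\,\tau(b)r^m-\lambda\tau'(b)r^2\big\}.$$
\end{lem}

The next lemma is the main step.

\begin{lem}\label{grow}
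For every $\theta\in(0,1]$ there is $\eta\in(0,1)$, depending only on $\theta$ and the structure, with the following property. Suppose that $u(x_0)-v(x_0)\ge M\ge\theta$ and that $f\ge-\Gamma$ in $B_{1/2}(x_0)$, where $\Gamma\ge1$. Then there is a point $x_1$ such that
$$|x_1-x_0|=\rho:=\tfrac14(\theta/M)^\delta,\qquad u(x_1)-v(x_1)\ge M(1+\eta\Gamma^{-\alpha}).$$
\end{lem}

\begin{proof}
In this proof constants may depend on $\theta$, but not on $M$, $\Gamma$ or the small parameter $\e$ introduced below. In particular $M^k\le CM^s$ for $0\le k\le s$. Set
$$E=M\Gamma^{-\alpha},\qquad T=\max\{M,\Gamma^{1-\alpha}\},$$
so that $E\le M\le T$ and $T\ge1$. If $m\ge2$ then $1-\alpha=1/m$. If $m<2$ then $1-\alpha=(3-m)/2\ge1/m$. In both cases $\Gamma^{1/s}\le T$, and Lemma \ref{KO} gives
\begin{equation}\label{uT}
u\le CT\quad\text{in }\overline B_\rho(x_0).
\end{equation}

\emph{Step 1. The change of unknown.} Define
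$$\chi(t)=1+\int_{-\infty}^t\frac{dz}{(1+|z|)^{1+\delta}},\qquad\zeta(t)=\int_{-\infty}^t\frac{dz}{(1+|z|)^{2+\delta}},$$
$$\tau(t)=\e\,\frac ET\,\chi\Big(\frac tM\Big)\zeta\Big(\frac tT\Big).$$
Then $\tau$ is positive, increasing and $C^1$, and
\begin{equation}\label{tau}
c\,\e\frac ET\Big(1+\frac{t^-}T\Big)^{-1-\delta}\le\tau(t)\le C\e\frac ET\Big(1+\frac{t^-}T\Big)^{-1-\delta}\qquad\text{for }t\in\R,
\end{equation}
\begin{equation}\label{taup}
\tau'(t)\ge c\,\e\frac E{TM}\Big(1+\frac{|t|}M\Big)^{-1-\delta}\qquad\text{for }|t|\le T.
\end{equation}
We take $\e\leq1$ so small that $\tau\le(1-\sigma_0)/2$. Let $\Psi(t)=\int_{-\infty}^t\tau$ and $\Phi(t)=t-\Psi(t)$. By \eqref{tau},
$$0\le\Psi(t)\le C\e E\,(1+t^+/T).$$
For $t\ge0$ we have $\Phi(t)\ge t/2-\Psi(0)\ge t/2-CT$. By \eqref{uT}, it follows that $v^+\le CT$ at the points of $\overline B_\rho(x_0)$ where $u\ge\Phi(v)$. Hence there is a constant $C_1$ such that
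\begin{equation}\label{Psi}
\Psi(v)\le C_1\e E\quad\text{in }\overline B_\rho(x_0)\cap\{u\ge\Phi(v)\}.
\end{equation}
We also require $C_1\e\le1/2$.

\emph{Step 2. The maximum point.} Let $\phi(x)=2C_1\e E|x-x_0|^2/\rho^2$, and let $\hat x$ maximize the upper semicontinuous function $u-\Phi(v)-\phi$ over $\overline B_\rho(x_0)$. Its value at $x_0$ is at least $M$. With $a=u(\hat x)$ and $b=v(\hat x)$, \eqref{Psi} therefore gives
\begin{equation}\label{ab}
a-b\ge M+\phi(\hat x)-C_1\e E.
\end{equation}
If $\hat x\in\partial B_\rho(x_0)$, the lemma holds with $x_1=\hat x$ and $\eta=C_1\e$. It remains to show that, for a small fixed $\e$, the point $\hat x$ cannot be interior.

Suppose that it is, so that \eqref{lineq} holds, and put $N=M+|b|$. By \eqref{ab}, $a-b\ge M/2$. Since $|a|+|b|\ge\max\{a-b,|b|\}$, \eqref{G} yields
\begin{equation}\label{lower}
G(a)-G(b)\ge c\,MN^{s-1}.
\end{equation}
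We shall bound the right-hand side of \eqref{lineq} by $C\e MN^{s-1}$, which contradicts \eqref{lower} for small $\e$.

We have $q\le C\e EM^\delta$ and $|D^2\phi|\le C\e EM^{2\delta}$. By \eqref{delta} and $E\le M$,
$$\Pu^+(D^2\phi)+\gamma_1q+\gamma_mq^m\le C\e M^s.$$
From \eqref{tau} and $\Gamma E/T\le M$ we get
$$\tau(b)(A-f(\hat x))\le C\e M,\qquad-\tau(b)G(b)\le\tau(b)\,b^-|b|^{s-1}\le C\e E|b|^{s-1}.$$
All these terms are at most $C\e MN^{s-1}$.

\emph{Step 3. The term $S$.} We drop the quadratic term in $S$ and use \eqref{young} and \eqref{tau}:
\begin{equation}\label{S1}
S\le Cq^m\tau(b)^{1-m}\le C\e\,EM^{\delta m}\,T^{m-1}\Big(1+\frac{|b|}T\Big)^{(1+\delta)(m-1)}.
\end{equation}
There are three cases.

If $N\ge T$, then $1+|b|/T\le2N/T$. As $T\ge1$ and $\delta m+(1+\delta)(m-1)=s-1-\delta$, \eqref{S1} gives $S\le C\e MN^{s-1-\delta}\le C\e MN^{s-1}$.

If $N<T$ and $m\ge2$, then $|b|<T=\Gamma^{1/m}$, so $ET^{m-1}=M$. Now \eqref{S1} gives $S\le C\e M^{1+\delta m}\le C\e M^s$.

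If $N<T$ and $m<2$, then $|b|<T=\Gamma^{1-\alpha}$ and $2\alpha=m-1$. By \eqref{taup} and the bound on $q$,
$$\tau'(b)\ge c\,\e\,\Gamma^{-1}(N/M)^{-1-\delta},\qquad q^2\le C\e^2M^{2(1+\delta)}\Gamma^{1-m}.$$
This time we drop the term in $r^m$. In \eqref{young} the powers of $\Gamma$ cancel:
$$S\le C\big(q^2\tau'(b)^{1-m}\big)^{\frac1{3-m}}\le C\e\,M^{\frac{2(1+\delta)}{3-m}}\Big(\frac NM\Big)^{\frac{(1+\delta)(m-1)}{3-m}}.$$
Since $2/(3-m)\le m$, the first exponent is at most $s$. Since $3-m\ge1$, the second is at most $s-1$. Hence $S\le C\e MN^{s-1}$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{un}]
Suppose that $u(x_0)>v(x_0)$, and let $M_0=\theta=\min\{1,u(x_0)-v(x_0)\}$. Lemma \ref{grow} produces points $x_j$ and numbers $M_j\le u(x_j)-v(x_j)$ such that
$$|x_{j+1}-x_j|=\rho_j=\tfrac14(\theta/M_j)^\delta,\qquad M_{j+1}=M_j(1+\eta\Gamma_j^{-\alpha}),$$
where $\Gamma_j=1+\sup_{B_{1/2}(x_j)}f^-$. We have
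$$\rho_j-\rho_{j+1}=\rho_j\big(1-(1+\eta\Gamma_j^{-\alpha})^{-\delta}\big)\ge c\,\eta\,\rho_j\Gamma_j^{-\alpha},$$
so $\sum_j\rho_j\Gamma_j^{-\alpha}<\infty$. For $y$ on the segment $[x_j,x_{j+1}]$ we have $B_{1/2}(x_j)\subset B_1(y)$, hence $\Gamma_f(y)\ge\Gamma_j$. The polygonal line ${\cal C}$ through the points $x_j$ thus satisfies $\int_{\cal C}\Gamma_f^{-\alpha}d\ell<\infty$, and by \eqref{C} it is bounded. Then $(\Gamma_j)$ is bounded and $M_j\to\infty$. This is impossible, because $u-v$ is bounded above on compact sets. Hence $u\le v$. Existence is given by Theorem \ref{ex}.

Finally, let $f^-\le g(|x|)$ with $g$ as in \eqref{div}. Then $\Gamma_f(x)\le2g(|x|+1)$. An unbounded curve starting at $y$ has infinite length, and after length $t$ it lies in $\overline B_{|y|+t}$. Therefore
$$\int_{\cal C}\Gamma_f^{-\alpha}d\ell\ge2^{-\alpha}\int_0^\infty g(|y|+t+1)^{-\alpha}dt=\infty.\qedhere$$
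\end{proof}

We turn to the exceptional case. Now $m=2$, and \eqref{delta} reads $s=2+4\delta$.

\begin{proof}[Proof of Theorem \ref{quad}]
Let $w=u-v$, $h=c_2(u+v)/\lambda$ and $N=|u|+|v|$. Suppose that $\{w>\theta\}$ has positive measure for some $\theta>0$. Constants may depend on $\theta,\lambda,c_1,c_2$, but not on the integer $p\ge1$ used below. Subtracting the two inequalities gives, in the weak sense,
\begin{equation}\label{weak}
\Delta w+Dh\cdot Dw+\lambda^{-1}|c_1||Dw|\ge\lambda^{-1}\big(G(u)-G(v)\big).
\end{equation}

\emph{Step 1. An energy estimate.} Let
$$\chi_p(t)=\exp\big(p(1-(\theta/t)^\delta)\big)-1\quad\text{for }t>\theta,\qquad\chi_p(t)=0\quad\text{for }t\le\theta.$$
Then $0\le\chi_p\le\chi_{p+1}$, $\chi_p\le e^p$, and $\chi_p^2/\chi_p'\le Cp^{-1}t^{1+\delta}\chi_p$ for $t>\theta$. We test \eqref{weak} with $e^h\chi_p(w)\zeta^2$, where $\zeta\ge0$ is Lipschitz with compact support. The terms containing $Dh$ cancel, leaving
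$$\int e^h\Big(\chi_p'|Dw|^2+\frac{G(u)-G(v)}\lambda\chi_p\Big)\zeta^2\le C\int e^h\chi_p|Dw|\,\zeta\,(|D\zeta|+\zeta).$$
Put $\varrho_p=e^h\chi_p(w)(w^+)^{1+\delta}$. On $\{w>\theta\}$ we have $N\ge w>\theta$, so \eqref{G} gives $G(u)-G(v)\ge c\,w^{1+\delta}N^{1+2\delta}$. Absorbing $|Dw|$ by Young's inequality, we obtain
$$p\int N^{1+2\delta}\varrho_p\zeta^2\le C\int\varrho_p(|D\zeta|^2+\zeta^2).$$
For $p\ge p_0$, with $p_0$ large, the term in $\zeta^2$ is absorbed on the left. Let $I_p(R)=\int_{B_R}\varrho_p$. The usual choice of $\zeta$ gives
\begin{equation}\label{cacc}
p\int_{B_R}N^{1+2\delta}\varrho_p\le\frac C{r^2}\,I_p(R+r)\qquad(R,r>0,\ p\ge p_0).
\end{equation}
After increasing $p_0$, this implies $I_{p_0}(R+1)\ge2I_{p_0}(R)$. As $I_{p_0}\not\equiv0$, the function $I_{p_0}$ grows at least exponentially.

\emph{Step 2. Iteration in $p$.} We have $\varrho_p\le e^{p+C_2N}$ for some constant $C_2$. Suppose that $I_p(R)\ge2e^{2p}|B_R|$. Then at least half of $I_p(R)$ comes from the set $\{\varrho_p>e^{2p}\}$, where $N>p/C_2$. By \eqref{cacc}, $p^{2+2\delta}I_p(R)\le Cr^{-2}I_p(R+r)$. Hence, with $r_p=C_3p^{-1-\delta}$ and $C_3$ large,
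\begin{equation}\label{iter}
I_p(R)\ge2e^{2p}|B_R|\quad\Longrightarrow\quad I_{p+1}(R+r_p)\ge I_p(R+r_p)\ge e^2I_p(R).
\end{equation}
Let $L=\sum_{p\ge p_0}r_p<\infty$. By Step 1 there is $R_0$ with $I_{p_0}(R_0)\ge2e^{2p_0}|B_{R_0+L}|$. Induction with \eqref{iter} gives
$$I_p(R_0+L)\ge2e^{2p}|B_{R_0+L}|\qquad\text{for all }p\ge p_0.$$
But $u$ and $v$ are bounded in $B_{R_0+L}$, so $e^{-p}I_p(R_0+L)$ is bounded in $p$. This contradiction proves that $u\le v$ a.e.

\emph{Step 3. Viscosity solutions.} Let $f$ be continuous. A solution exists by Theorem \ref{ex}, applied to the equation for $-u$ if $c_2<0$. If $u$ is any continuous viscosity solution, then $U=e^{c_2u/\lambda}$ is a viscosity solution of $\lambda\Delta U+c_1\,{\rm sgn}(c_2)|DU|=\tilde f$ with $\tilde f$ continuous. Such solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$ and satisfy the equation a.e., see \cite{CCKS,Sw}. So $u$ is a weak solution of \eqref{eqquad}, and the first part gives uniqueness.
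\end{proof}

\section{Nonuniqueness}

\begin{proof}[Proof of Theorem \ref{non}]
Take $e$ as in the statement, or any unit vector if $m\ne2$. Put $a_\pm=\pm F(\pm e\otimes e)\in[\lambda,\Lambda]$, so that $m\ne2$ or $a_+\ne a_-$. For functions of $t=x\cdot e$ the equation becomes
\begin{equation}\label{ode}
F_0(u'')+H_0(u')-G(u)=f(t),
\end{equation}
where $F_0(\xi)=a_+\xi^+-a_-\xi^-$ and $H_0(p)=c_1|p|+c_m|p|^m$. Since $g(|x\cdot e|)\le g(|x|)$, it is enough to treat \eqref{ode}. We write $a_*(\xi)=a_+$ for $\xi>0$ and $a_*(\xi)=a_-$ for $\xi\le0$. Constants may depend on the equation and on the profile $V$ chosen in Step 1.

\emph{Step 1. A profile with positive mean drift.} We claim that there is $V\in C^\infty(\R)$, supported in $[0,1]$, with $V''\ne0$ a.e. in $(0,1)$ and
$$J(V):=\int_\R\frac{|V'|^{m-2}V'}{a_*(V'')}\,dt>0.$$
Choose a smooth $\beta$ supported in $[0,1]$, with $\beta'>0$ in $(0,t_*)$ and $\beta'<0$ in $(t_*,1)$ for some $t_*$, such that $J_+=\int_0^{t_*}\beta^{m-1}$ and $J_-=\int_{t_*}^1\beta^{m-1}$ are different. For $k>0$ let $W(0)=0$ and $W'(t)=\beta(t)-k\beta(k(t-1))$. Then $W$ is supported in $[0,1+1/k]$ and
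$$J(W)=\Big(\frac{J_+}{a_+}+\frac{J_-}{a_-}\Big)-k^{m-2}\Big(\frac{J_+}{a_-}+\frac{J_-}{a_+}\Big).$$
If $m\ne2$, this is nonzero for a suitable $k$. If $m=2$, it equals $(J_+-J_-)(a_+^{-1}-a_-^{-1})\ne0$. A dilation of $t$ preserves the sign of $J$ and a reflection reverses it. The claim follows.

\emph{Step 2. The first solution.} The convergence of $\int g^{-\alpha}$ forces $g\to\infty$. For $\e>0$ and a large $t_0\ge1$, define
$$P_j=(\e g(t_j))^{1/\kappa},\qquad\ell_j=P_j^{1-\kappa},\qquad t_{j+1}=t_j+\ell_j,\qquad I_j=[t_j,t_{j+1}).$$
We require $P_0\ge1$, so that $P_j\ge1$ and $\ell_j\le1$. Also $t_j\to\infty$, because $g$ is locally bounded. Let $v$ be the smooth even function that vanishes on $[0,t_0]$ and satisfies
$$v(t)=P_j\ell_j\,V\Big(\frac{t-t_j}{\ell_j}\Big)\quad\text{on }I_j.$$
On $I_j$ we have $|v|\le CP_j^{2-\kappa}\le C$, $|v'|\le CP_j$ and $|v''|\le CP_j^\kappa$. Define $f=F_0(v'')+H_0(v')-G(v)$. It is even and locally Lipschitz, it vanishes on $[0,t_0]$, and $|f|\le C_0P_j^\kappa=C_0\e g(t_j)$ on $I_j$, with $C_0$ independent of $\e$ and $t_0$. We fix $\e=1/C_0$, and then $|f(t)|\le g(|t|)$.

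\emph{Step 3. The equation for the difference.} Since $F_0^{-1}$ is Lipschitz, for $\theta\in(0,1)$ equation \eqref{ode} has a unique local $C^2$ solution $u$ with $u(0)=\theta$ and $u'(0)=0$. It is even. Let $w=u-v$, and let $[0,t^*)$ be the largest interval on which $u$ exists, $0<w<1$ and $|w'|<1$. On this interval
\begin{equation}\label{linode}
a(t)w''+b(t)w'=d(t)w,
\end{equation}
where $0\le d\le C$, $b=\int_0^1H_0'(v'+zw')\,dz$, and $a\in[\lambda,\Lambda]$ is the difference quotient of $F_0$ between $v''$ and $v''+w''$. Where $w''=0$ we take $a=a_*(v'')$. On $I_j\cap[0,t^*)$ we have $|b|\le CP_j^{m-1}$, and so $|w''|\le CP_j^{m-1}$ by \eqref{linode}. These constants do not depend on $j$, $t_0$ or $\theta$.

Write $t=t_j+\ell_jy$. As $P_j\to\infty$, the difference between $P_j^{1-m}b(t)$ and $mc_m|V'(y)|^{m-2}V'(y)$ tends to zero, uniformly in $y$ and $\theta$. Moreover $v''=P_j^\kappa V''(y)$, so $a(t)=a_*(V''(y))$ unless $|V''(y)|\le CP_j^{m-1-\kappa}$. The measure of this exceptional set of $y\in(0,1)$ tends to zero. We can therefore fix $t_0$, independently of $\theta$, so large that
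$$\int_{I_j}\frac ba\,dt\ge\nu\,\ell_jP_j^{m-1}\quad\text{whenever }I_j\subset[0,t^*),\qquad\nu:=\tfrac12mc_mJ(V).$$
From now on constants may depend on $t_0$. Let $Q=1$ on $[0,t_0)$ and $Q=P_j^{m-1}$ on $I_j$. We have $|b/a|\le CQ$ on $[0,t^*)$ and $\int_{I_j}Q=P_j^{m-\kappa}\le1$. Incomplete intervals $I_j$ and the interval $[0,t_0)$ thus contribute only a bounded error, and
\begin{equation}\label{drift}
\int_y^t\frac ba\ge\nu\int_y^tQ-C\qquad\text{for }0\le y\le t<t^*.
\end{equation}
The function $Q\ge1$ is nondecreasing, and $Q(t)\ge(\e g(t-1))^\alpha$ for $t\ge t_0$. Hence $\int_0^\infty Q^{-1}<\infty$.

\emph{Step 4. The other solutions.} By \eqref{linode} and $w'(0)=0$,
$$w'(t)=\int_0^t\frac{d(y)w(y)}{a(y)}\exp\Big(-\int_y^t\frac ba\Big)dy\ge0.$$
So $w$ is nondecreasing, and \eqref{drift} gives
$$w'(t)\le CK(t)w(t),\qquad K(t):=\int_0^t\exp\Big(-\nu\int_y^tQ\Big)dy\le\frac1\nu.$$
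By Fubini's theorem and the monotonicity of $Q$,
$$\int_0^\infty K(t)\,dt\le\int_0^\infty\!\!\int_y^\infty e^{-\nu Q(y)(t-y)}\,dt\,dy=\frac1\nu\int_0^\infty\frac{dy}{Q(y)}<\infty.$$
Gronwall's lemma yields $\theta\le w\le C\theta$ and $0\le w'\le C\theta$ on $[0,t^*)$, with $C$ independent of $\theta$. If $C\theta<1$, it follows that $t^*=\infty$. Each small $\theta$ thus gives a bounded $C^2$ solution of \eqref{ode} on $\R$ with $u(0)=\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
Changing $u$ into $-u$ exchanges $\Pu^+$ and $\Pu^-$ and reverses the signs of $c_1$, $c_m$ and $f$. So we may assume $c_m>0$. If $s>m$, the statement follows from Theorems \ref{un}, \ref{non} and \ref{quad}, since $\{a_+,a_-\}=\{\lambda,\Lambda\}$ for the Pucci operators.

If $s\le m$, uniqueness already fails for $f=0$. This phenomenon is known (see \cite{FQS} and \cite[Section 5]{GKLV}), and we recall the argument. Solve \eqref{ode} with $f=0$, $u(0)=1$ and $u'(0)=0$. Wherever $u'=0$ and $u\ge1$ we have $u''>0$, so $u'>0$ and $u>1$ for $t>0$. Choose $K>0$ with $c_mK^m>1+|c_1|K$. At a point where $u'=Ku$ we would have $H_0(u')>u^m\ge G(u)$, hence $u''<0$ and $(u'-Ku)'<0$. Therefore $u'<Ku$ for all $t\ge0$, and the solution is global. Its even extension is an entire solution different from $0$.
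\end{proof}

\appendix
\section{Appendix}

\subsection*{Proof of Lemma \ref{lin}}

The function $\Phi$ is an increasing $C^2$ diffeomorphism of $\R$, so $\tilde v=\Phi(v)$ is lower semicontinuous. We first derive an inequality for $\tilde v$. Let $(p,Y)\in J^{2,-}\tilde v(y)$. Evaluate $\tau$ and $\tau'$ at $v(y)$, and put $\sigma=1-\tau\in(\sigma_0,1)$. Composing a test function with $\Phi^{-1}$, we find $Z$ such that
$$(\sigma^{-1}p,Z)\in J^{2,-}v(y),\qquad Y=\sigma Z-\sigma^{-2}\tau'\,p\otimes p.$$
By \eqref{F1} and \eqref{F3}, $F(y,Y)\le\sigma F(y,Z)-\lambda\tau'|p|^2$. We multiply the supersolution inequality for $v$ by $\sigma$ and use \eqref{H2} to obtain
\begin{equation}\label{sup}
F(y,Y)+H(y,p)+\tau\,(\underline c|p|^m-A)+\lambda\tau'|p|^2\le(1-\tau)\big(G(v(y))+f(y)\big).
\end{equation}
By continuity, \eqref{sup} also holds for $(p,Y)\in\overline J^{2,-}\tilde v(y)$.

Adding $|x-\hat x|^4$ to $\phi$, we may assume that the maximum at $\hat x$ is strict. Let $(x_\e,y_\e)$ maximize
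$$u(x)-\phi(x)-\tilde v(y)-\frac{|x-y|^2}{2\e}$$
for $x,y$ in a small closed ball centered at $\hat x$. As $\e\to0$, we have $x_\e,y_\e\to\hat x$, $\e^{-1}|x_\e-y_\e|^2\to0$, $u(x_\e)\to a$ and $v(y_\e)\to b$. Put $p_\e=\e^{-1}(x_\e-y_\e)$ and $q_\e=|D\phi(x_\e)|$. By \cite[Theorem 3.2]{CIL} there are $X_\e,Y_\e$ satisfying \eqref{mat} such that
$$(p_\e+D\phi(x_\e),X_\e+D^2\phi(x_\e))\in\overline J^{2,+}u(x_\e),\qquad(p_\e,Y_\e)\in\overline J^{2,-}\tilde v(y_\e).$$
The subsolution inequality, together with \eqref{F1}, \eqref{F2} and \eqref{H1}, gives
\begin{align*}
G(u(x_\e))+f(x_\e)\le{}&F(y_\e,Y_\e)+H(y_\e,p_\e)+\Pu^+(D^2\phi(x_\e))+\gamma_1q_\e+\gamma_mq_\e^m\\
&+\gamma_mq_\e|p_\e|^{m-1}+\omega(|x_\e-y_\e|)|p_\e|^m+o(1).
\end{align*}
We insert \eqref{sup} at $y_\e$. In the resulting inequality the coefficient of $|p_\e|^m$ on the right tends to $-\underline c\,\tau(b)<0$, so $(p_\e)$ is bounded. Along a subsequence $|p_\e|\to r$, and in the limit
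\begin{align*}
G(a)+f(\hat x)\le{}&(1-\tau(b))\big(G(b)+f(\hat x)\big)+\tau(b)A+\Pu^+(D^2\phi(\hat x))+\gamma_1q+\gamma_mq^m\\
&+\gamma_mq\,r^{m-1}-\underline c\,\tau(b)r^m-\lambda\tau'(b)r^2.
\end{align*}
This implies \eqref{lineq}.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AGQ} S. Alarc\'on, J. Garc\'{\i}a-Meli\'an, A. Quaas, Existence and uniqueness of solutions of nonlinear elliptic equations without growth conditions at infinity, \emph{J. Anal. Math.} 118 (2012), 83--104.
\bibitem{BKLT} G. Barles, S. Koike, O. Ley, E. Topp, Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 539--572.
\bibitem{BM} G. Barles, F. Murat, Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions, \emph{Arch. Rational Mech. Anal.} 133 (1995), 77--101.
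\bibitem{BQR} G. Barles, A. Quaas, A. Rodr\'{\i}guez-Paredes, Large-time behavior of unbounded solutions of viscous Hamilton--Jacobi equations in $\R^N$, \emph{Comm. Partial Differential Equations} 46 (2021), 547--572.
\bibitem{Br} H. Brezis, Semilinear equations in $\R^N$ without condition at infinity, \emph{Appl. Math. Optim.} 12 (1984), 271--282.
\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan, A. \'Swi\c{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, \emph{Comm. Pure Appl. Math.} 49 (1996), 365--397.
\bibitem{CDLP} I. Capuzzo Dolcetta, F. Leoni, A. Porretta, H\"older estimates for degenerate elliptic equations with coercive Hamiltonians, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4511--4536.
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
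\bibitem{DL} F. Da Lio, O. Ley, Uniqueness results for second-order Bellman--Isaacs equations under quadratic growth assumptions and applications, \emph{SIAM J. Control Optim.} 45 (2006), 74--106.
\bibitem{EFQ} M. J. Esteban, P. Felmer, A. Quaas, Superlinear elliptic equation for fully nonlinear operators without growth restrictions for the data, \emph{Proc. Edinb. Math. Soc.} 53 (2010), 125--141.
\bibitem{FQS} P. Felmer, A. Quaas, B. Sirakov, Solvability of nonlinear elliptic equations with gradient terms, \emph{J. Differential Equations} 254 (2013), 4327--4346.
\bibitem{GKLV} G. Galise, S. Koike, O. Ley, A. Vitolo, Entire solutions of fully nonlinear elliptic equations with a superlinear gradient term, \emph{J. Math. Anal. Appl.} 441 (2016), 194--210. Statements are numbered as in arXiv:1506.06994.
\bibitem{GV} G. Galise, A. Vitolo, Viscosity solutions of uniformly elliptic equations without boundary and growth conditions at infinity, \emph{Int. J. Differ. Equ.} (2011), Art. ID 453727.
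\bibitem{Gr} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999), 135--249.
\bibitem{KL} S. Koike, O. Ley, Comparison principle for unbounded viscosity solutions of degenerate elliptic PDEs with gradient superlinear terms, \emph{J. Math. Anal. Appl.} 381 (2011), 110--120.
\bibitem{PRS} S. Pigola, M. Rigoli, A. G. Setti, Maximum principles on Riemannian manifolds and applications, \emph{Mem. Amer. Math. Soc.} 174 (2005), no. 822.
\bibitem{Sw} A. \'Swi\c{e}ch, $W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations, \emph{Adv. Differential Equations} 2 (1997), 1005--1027.
\end{thebibliography}

\end{document}
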